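\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

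\title[Terminal Gorenstein Fano varieties]
{On obstructions to deforming terminal Gorenstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45; Secondary 14B07, 14E30}
\keywords{deformation theory, Fano varieties, terminal singularities, Cox rings}

\begin{abstract}
Namikawa proved that a Fano $3$-fold with terminal Gorenstein singularities has a smooth Kuranishi space. First, we show that this fails in every dimension $n\ge4$, even with a single singular point and a Cox ring defined by one equation. Second, we prove that the infinitesimal deformations of a $\bQ$-factorial terminal Gorenstein Fano variety are exactly the graded deformations of its Cox ring. As an application, such a variety is unobstructed if its Cox ring is a complete intersection or has codimension at most three, and in particular if it has a torus action of complexity one. This covers cases in which the usual obstruction space is non-zero.
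\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over the complex numbers.

\subsection{Background and our results}

\begin{defn}
A {\it terminal Gorenstein Fano variety} is a normal projective variety $X$ with terminal singularities such that $-K_X$ is an ample Cartier divisor. We call $X$ {\it unobstructed} if its deformation functor $\Def_X$ is smooth, and {\it obstructed} otherwise.
\end{defn}

A Fano manifold is unobstructed by the Akizuki--Nakano vanishing theorem. Namikawa \cite{Na} extended this to terminal Gorenstein Fano $3$-folds, and Sano \cite{Sa} to all terminal Fano $3$-folds. Canonical singularities cannot be allowed, as the cone over the del Pezzo surface of degree $6$ shows. See \cite{PV} for recent K-stable examples with obstructed deformations. This leaves the following question.

\begin{ques}\label{mainq}
Is a terminal Gorenstein Fano variety of dimension $n\ge4$ unobstructed?
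\end{ques}

Positive answers are known under further conditions on the singularities. Friedman--Laza \cite{FL} treated $1$-Du Bois l.c.i.\ singularities. Tenie \cite[Theorems 3.1 and 3.4]{Te} treated all isolated l.c.i.\ singularities and certain other isolated Gorenstein singularities; see also Imagi \cite{Im}. The method of \cite{Na}, \cite{FL} and \cite[Theorem 3.1]{Te} is to prove that $\Ext^2(\Omega^1_X,\cO_X)=0$.

Our first result answers Question \ref{mainq} negatively in every dimension.

\begin{thm}\label{obsintro}{\rm (= Theorem \ref{obsthm})}
For every $n\ge4$, there is an obstructed terminal Gorenstein Fano $n$-fold with exactly one singular point. Its Cox ring is a hypersurface.
\end{thm}

These examples are not $\bQ$-factorial. In the $\bQ$-factorial case, the Cox ring
\[
R(X)=\bigoplus_{[D]\in\Cl X}H^0(X,\cO_X(D))
\]
determines the deformation theory. Let $\Def^{\rm gr}_{R(X)}$ be the functor of deformations of $R(X)$ as a $\Cl X$-graded algebra.

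\begin{thm}\label{compintro}{\rm (= Theorem \ref{compthm})}
Let $X$ be a $\bQ$-factorial terminal Gorenstein Fano variety. Then $\Def^{\rm gr}_{R(X)}\simeq\Def_X$.
\end{thm}

The closest earlier result is due to de Fernex--Hacon \cite{dFH}. They proved that the Cox rings of $\bQ$-factorial terminal Fano varieties vary flatly in a family over a smooth curve. To study obstructions we need flatness over every Artin ring. General comparison theorems for invariant deformations are available under depth conditions (Christophersen--Kleppe \cite{CK}). Theorem \ref{compintro} has no such hypothesis, and the irrelevant locus of $\Spec R(X)$ is allowed to have codimension $2$.

\begin{cor}\label{unobsintro}
Let $X$ be a $\bQ$-factorial terminal Gorenstein Fano variety of Picard number $\rho$. Assume one of the following.
\begin{enumerate}
\item[(i)] $R(X)$ is a complete intersection.
\item[(ii)] $R(X)$ is generated by at most $\dim X+\rho+3$ homogeneous elements.
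\item[(iii)] A torus of dimension $\dim X-1$ acts effectively on $X$.
\end{enumerate}
Then $X$ is unobstructed.
\end{cor}

By Theorem \ref{obsintro}, $\bQ$-factoriality cannot be dropped in (i) or (ii). The next example shows that Corollary \ref{unobsintro} cannot be obtained from a vanishing theorem for $\Ext^2$.

\begin{prop}\label{extintro}
There is a locally factorial terminal Fano $6$-fold $X$ with hypersurface singularities such that $R(X)$ is a hypersurface and $\Ext^2(\Omega^1_X,\cO_X)\neq0$.
\end{prop}

Theorem \ref{compintro} rests on the following vanishing theorem, in which the divisor need not be nef or movable.

\begin{thm}\label{vanintro}
Let $X$ be a $\bQ$-factorial terminal Gorenstein Fano variety. Then $H^1(X,\cO_X(D))=0$ for every prime divisor $D\subset X$.
\end{thm}

\begin{rem}
Two restricted forms of Question \ref{mainq} are not settled here. For $\bQ$-factorial $X$ with an arbitrary Cox ring, Theorem \ref{compintro} only translates the question into one about $R(X)$. We also do not know the answer for all $X$ with terminal l.c.i.\ singularities.
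\end{rem}

\subsection{Outline of the proofs}

Removing a closed subset of codimension at least $3$ from a Cohen--Macaulay variety does not change its deformations. This goes back to Schlessinger \cite{Sc}; see also \cite[Theorem 12]{Ko}. It was applied to obstructions of Fano $3$-folds in \cite{Sa}. We use it for both main theorems.

For Theorem \ref{obsintro}, we take a hypersurface $V$ in a scroll over $\bP^1$ which is singular only along a section $Z$. We find two first order deformations of $V$ which cannot be combined. One moves the scroll and the other moves the equation. Gross \cite{Gr} used jumping scrolls in a similar way to produce obstructed Calabi--Yau varieties with canonical singularities. We choose the degrees so that $V$ is terminal and the anticanonical morphism contracts only $Z$. Its image is the required Fano variety.

For Theorem \ref{vanintro}, we run a $D$-MMP all of whose steps are $K$-negative, as in Casagrande \cite{Ca}. A flipped locus of codimension $2$ would give an exceptional divisor over $X$ of discrepancy less than $1$, as in the classical proof of termination of $3$-fold flips. No such divisor exists. Hence all flipped loci have codimension at least $3$, and $H^1$ embeds into the corresponding group on the last model, where it vanishes.

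Finally, the Cox ring is generated by the equations of prime divisors. By Theorem \ref{vanintro}, these lift to every infinitesimal deformation. This gives Theorem \ref{compintro}.

\section{Obstructed terminal Gorenstein Fano varieties}

\subsection{Preliminaries on depth}

Throughout, $A$ denotes an Artin local $\bC$-algebra with residue field $\bC$.

Let $\cF$ be a Cohen--Macaulay sheaf with full support on a variety $X$, and let $Z\subset X$ be closed. The local cohomology sheaves $\mathcal{H}^i_Z(\cF)$ vanish for $i<\codim Z$. Hence the restriction map
\begin{equation}\label{depth}
H^1(X,\cF)\rightarrow H^1(X\setminus Z,\cF)
\end{equation}
is injective if $\codim Z\ge2$ and bijective if $\codim Z\ge3$. On a klt variety, this applies to $\cO_X(D)$ for every $\bQ$-Cartier Weil divisor $D$ (\cite[Corollary 5.25]{KM}).

\begin{lem}\label{codim3}
Let $X$ be a Cohen--Macaulay variety and $\iota\colon U\hookrightarrow X$ an open subset whose complement has codimension at least $3$. Then the restriction $\Def_X\rightarrow\Def_U$ is an isomorphism.
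\end{lem}

\begin{proof}
We have $\iota_*\cO_U=\cO_X$ and $R^1\iota_*\cO_U=0$. Let $U_A$ be a deformation of $U$ over $A$. Induction on the length gives $R^1\iota_*(\cO_{U_A}\otimes_AM)=0$ for each finite $A$-module $M$. So the functor $M\mapsto\iota_*(\cO_{U_A}\otimes_AM)$ is exact, and therefore it equals $(\iota_*\cO_{U_A})\otimes_AM$. Thus $\iota_*\cO_{U_A}$ is flat over $A$ and defines a deformation of $X$.

If $U_A$ is the restriction of a deformation $X_A$, the same induction shows that $\cO_{X_A}\rightarrow\iota_*\cO_{U_A}$ is an isomorphism. Hence this construction is inverse to the restriction.
\end{proof}

\subsection{Some hypersurfaces in scrolls}\label{scroll}

We consider a pair of integers $(k,N)$ of one of the following types:
\[
\text{(a) } k=1,\ N\ge3;\qquad\qquad \text{(b) } k=2,\ N=4.
\]
Type (b) is used only for Proposition \ref{extintro}. Put $m:=N+k-1$. Grade the ring $S:=\bC[s_0,\ldots,s_k,z,x_1,\ldots,x_N,y]$ by $\bZ^2$ as follows:
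\[
\begin{array}{c|cccc}
 & s_i & z & x_i & y\\ \hline
\deg & (1,0) & (0,1) & (-1,1) & (-k-1,1).
\end{array}
\]
Let $T$ be the quotient of
\[
\Spec S\setminus\big(\{s=0\}\cup\{z=x=y=0\}\big)
\]
by $\mathbb{G}_m^2$. It is a smooth toric variety and a $\bP^{N+1}$-bundle over $\bP^k$. Put $Z:=\{x=y=0\}\subset T$, which is a section of this bundle.

Let $\Lambda\subset S$ be spanned by those monomials of degree $(-m,m)$ which either do not involve $y$ or involve some $s_i$. Take a general $f\in\Lambda$ and put
\[
V:=\{f=0\}\subset T.
\]
A monomial of degree $(-m,m)$ without $y$ involves only the $x_i$. Hence
\begin{equation}\label{shape}
f\equiv\varphi(x)\pmod{y\cdot(s_0,\ldots,s_k)},
\end{equation}
where $\varphi$ is a general form of degree $m$ in $x_1,\ldots,x_N$.

\begin{lem}\label{terminal}
$V$ is a variety of dimension $N+k$ with terminal hypersurface singularities. It contains $Z$, it is smooth outside $Z$, and
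\[
\cO_V(-K_V)\simeq\cO_V(k-1,3-k).
\]
\end{lem}

\begin{proof}
Every element of $\Lambda$ vanishes on $Z$, and $\Lambda$ contains all $x_i^m$ and all $s_i^{km}y^m$. So its base locus is $Z$, and $V\setminus Z$ is smooth by Bertini's theorem. As $Z$ has codimension $N\ge3$ in $V$, the hypersurface $V$ is normal. The sheaf $\cO_T(-V)$ has degree $-m\in[-N-1,-1]$ on the fibres, so it has no cohomology and $V$ is connected. The formula for $K_V$ follows by adjunction.

Let $\mathfrak{b}$ be the base ideal of $\Lambda$. Take a toric log resolution $\mu\colon T'\rightarrow T$ of $\mathfrak{b}$ which is an isomorphism over $T\setminus Z$. The strict transform $V'$ is a general member of a free linear system. So it is smooth and transversal to the exceptional divisors $E$, and
\[
K_{V'}=\mu^*K_V+\sum_E\big(\alpha(E)-\ord_E\mathfrak{b}-1\big)E|_{V'},
\]
where $\alpha(E)$ is the log discrepancy of $E$ over $T$. It suffices to prove that $\alpha(E)-\ord_E\mathfrak{b}\ge2$.

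Work in a chart $s_i=z=1$ which meets the centre of $E$. Put $a:=\min_l\ord_Ex_l$ and $b:=\ord_Ey$. Both are positive integers, and $\alpha(E)\ge Na+b$. Let $j$ be the least integer with $(k+1)j>m$. Then $s_i^{(k+1)j-m}y^jz^{m-j}\in\Lambda$, so that
\[
\alpha(E)-\ord_E\mathfrak{b}\ \ge\ Na+b-\min\{ma,jb\}.
\]

In type (a), we have $m=N$ and $j=\lfloor N/2\rfloor+1\le N-1$. The right hand side is at least $b$. If $b=1$, it is at least $N+1-j\ge2$.

In type (b), we have $m=5$ and $j=2$. If $b\ge a+2$, the right hand side is at least $b-a\ge2$. If $b\le a+1$, it is at least $4a-b\ge3a-1\ge2$.
\end{proof}

\begin{lem}\label{coxV}
The ring $S/(f)$ is factorial and is the Cox ring of $V$. In particular, $V$ is locally factorial.
\end{lem}

\begin{proof}
By (\ref{shape}), the polynomial $f$ is irreducible. Put $W:=\Spec S/(f)$, which has dimension $N+k+2$.

Suppose that $N\ge4$. By Lemma \ref{terminal} and (\ref{shape}),
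\[
\Sing W\subset\{x=y=0\}\cup\{s=x=0\}.
\]
So $W$ is a hypersurface which is regular in codimension $3$. It is locally factorial by \cite[XI, Corollaire 3.14]{SGA2}. Since $S/(f)$ admits a positive grading, it is factorial.

Suppose that $N=3$, so that $k=1$. Then $f=\ell(s)y^2z+g(s,x,y)$ for a non-zero linear form $\ell$. By (\ref{shape}) and the irreducibility of $\varphi$, the polynomial $f$ stays irreducible modulo $y$ and modulo $\ell$. Thus $y$ and $\ell$ are prime in $S/(f)$. After inverting them we can eliminate $z$, and we obtain a localization of a polynomial ring. So $S/(f)$ is factorial by Nagata's criterion.

The subsets $\{s=0\}$ and $\{z=x=y=0\}$ have codimension $k+1$ and $N+1$ in $W$. Their complement is a $\mathbb{G}_m^2$-torsor over $V$. The assertions now follow from the characterization of Cox rings in \cite[\S1.6.4]{ADHL}.
\end{proof}

Next we compute some cohomology groups. We use two facts, which follow by pushing forward to $\bP^k$.
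\begin{itemize}
\item If $-N-1\le q\le-1$, then $\cO_T(p,q)$ has no cohomology.
\item If $q\ge0$, then $H^i(T,\cO_T(p,q))=0$ for $i\ne0,k$. A basis of $H^k$ is given by the Laurent monomials of degree $(p,q)$ in which all the $s_i$ have negative exponents and the other variables have non-negative exponents. These are \v{C}ech cocycles for the covering by the sets $T_i:=\{s_i\ne0\}$. A Laurent monomial in which some $s_i$ has a non-negative exponent is a coboundary.
\end{itemize}
Let $\Theta_T$ be the tangent sheaf of $T$ and $\cN=\cO_V(-m,m)$ the normal sheaf of $V$.

\begin{lem}\label{cohom}
\begin{enumerate}
\item[(i)] The restriction $H^k(T,\cO_T(-m,m))\rightarrow H^k(V,\cN)$ is an isomorphism.
\item[(ii)] The space $H^k(V,\Theta_T|_V)$ has dimension $1$, and its image in $H^k(V,\cN)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This holds because $H^i(T,\cO_T)=0$ for $i>0$.

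(ii) We use the Euler sequence
\[
0\rightarrow\cO_T^{\oplus2}\rightarrow\bigoplus_u\cO_T(\deg u)\rightarrow\Theta_T\rightarrow0,
\]
where $u$ runs over the variables of $S$. After twisting by $\cO_T(-V)$, the line bundles in it have degree $-m$ or $1-m$ on the fibres. Both numbers lie in $[-N-1,-1]$, so $\Theta_T(-V)$ has no cohomology. Hence
\[
H^k(V,\Theta_T|_V)\simeq H^k(T,\Theta_T)\simeq\bigoplus_uH^k(T,\cO_T(\deg u)).
\]
Only $u=y$ contributes, and the group is spanned by
\[
\frac{z}{s_0\cdots s_k}\,\frac{\partial}{\partial y}.
\]
The image of this class in $H^k(V,\cN)$ is $z(\partial f/\partial y)/(s_0\cdots s_k)$. It is zero since $\partial f/\partial y\in(s_0,\ldots,s_k)$ by (\ref{shape}).
\end{proof}

\subsection{Proof of Theorem \ref{obsintro}}

\begin{prop}\label{Vobs}
In type {\rm (a)}, the variety $V$ is obstructed.
\end{prop}

\begin{proof}
Consider the small extension
\[
A':=\bC[\beta,\gamma]/(\beta^2,\gamma^2)\ \longrightarrow\ A:=A'/(\beta\gamma).
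\]
We construct a deformation of $V$ over $A$ which does not lift to $A'$.

Write $y'$ for the coordinate $y$ on $T_1$. Glue $T_0\times\Spec A'$ and $T_1\times\Spec A'$ by the homogeneous substitution
\[
y'=y+\frac{\beta z}{s_0s_1},
\]
keeping the other coordinates. This gives a deformation $T_{A'}$ of $T$, together with a lifting of $\cO_T(-N,N)$.

Put $h:=yzx_1^{N-2}$, which has degree $(-N,N)$. By (\ref{shape}), we can write $\partial f/\partial y=s_0g_0+s_1g_1$ with $g_0,g_1$ homogeneous. On the two charts, define
\[
F_0:=f(y)+\gamma h(y)+\frac{\beta zg_1}{s_0},\qquad
F_1:=f(y')+\gamma h(y')-\frac{\beta zg_0}{s_1}.
\]
Since $\beta^2=0$, we have $f(y')=f(y)+\beta z(g_0/s_1+g_1/s_0)$, and hence
\begin{equation}\label{diff}
F_1-F_0=\beta\gamma\,\frac{z^2x_1^{N-2}}{s_0s_1}.
\end{equation}
So $F_0$ and $F_1$ agree over $A$ and define a deformation $V_A\subset T_A$ of $V$.

The local liftings of $V_A$ inside $T_{A'}$ form a torsor under $\cN$ (\cite[Theorem 6.2]{Ha}). The equations $F_0$ and $F_1$ give such liftings on the two charts. By (\ref{diff}), the class of the torsor is, up to sign,
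\[
o=\left[\frac{z^2x_1^{N-2}}{s_0s_1}\right]\in H^1(V,\cN).
\]
It is non-zero by Lemma \ref{cohom} (i).

Suppose that $V_A$ has an abstract lifting $V_{A'}$. As $T_{A'}$ is smooth over $A'$, the embedding $V_A\hookrightarrow T_A$ extends over $A'$ on each member of an affine open covering. The differences of these extensions define a class $\xi\in H^1(V,\Theta_T|_V)$. The extensions are again embeddings, and their images are local liftings of $V_A$ inside $T_{A'}$. Computing the class of the torsor with these liftings, we find that $o$ is the image of $\pm\xi$. Then $o=0$ by Lemma \ref{cohom} (ii), which is a contradiction.
\end{proof}

\begin{thm}\label{obsthm}
Let $n\ge4$, and let $V$ be of type {\rm (a)} with $N=n-1$. Then the anticanonical model $X$ of $V$ is an obstructed terminal Gorenstein Fano $n$-fold. It has exactly one singular point, and $R(X)\simeq S/(f)$.
\end{thm}

\begin{proof}
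The line bundle $\cO_T(0,1)$ is generated by the sections $z$, $s_ix_l$ and $s_is_{i'}y$. They map $T$ onto the cone over a smooth rational normal scroll. This map contracts the curve $Z$ to the vertex and is an isomorphism elsewhere.

By Lemma \ref{terminal}, we have $\cO_V(-K_V)\simeq\cO_V(0,2)$. So $X$ is the normalization of the image of $V$. The morphism $\psi\colon V\rightarrow X$ contracts $Z$ to a point $P$ and induces $V\setminus Z\simeq X\setminus\{P\}$. Since $\psi$ is small, $-K_X$ is an ample Cartier divisor and $K_V=\psi^*K_X$. Thus $V$ and $X$ have the same exceptional divisors over them, with the same discrepancies, and $X$ is terminal. They also have the same Cox ring, which is $S/(f)$ by Lemma \ref{coxV}.

Both varieties are Cohen--Macaulay, and $\codim_VZ=n-1\ge3$. Lemma \ref{codim3} gives
\[
\Def_X\simeq\Def_{X\setminus\{P\}}\simeq\Def_{V\setminus Z}\simeq\Def_V.
\]
Hence $X$ is obstructed by Proposition \ref{Vobs}. Finally, $X\setminus\{P\}$ is smooth. The variety $X$ is not $\bQ$-factorial at $P$ because $\psi$ is a non-trivial small projective morphism, so $P$ is singular.
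\end{proof}

\section{A vanishing theorem for prime divisors}

In this section, $X$ is a $\bQ$-factorial terminal Gorenstein Fano variety and $D\subset X$ is a prime divisor. The discrepancy $a(E,X)$ of an exceptional divisor $E$ over $X$ is a positive integer, so
\begin{equation}\label{disc}
a(E,X)\ge1.
\end{equation}

We use the Kawamata--Viehweg vanishing theorem in the following form (\cite[Theorem 1-2-5]{KMM}). Let $(Y,G)$ be a klt pair, $\phi$ a projective morphism from $Y$, and $L$ a $\bQ$-Cartier Weil divisor on $Y$. If $L-K_Y-G$ is $\phi$-ample, then $R^i\phi_*\cO_Y(L)=0$ for $i>0$.

\subsection{A $K$-negative minimal model program}

The next lemma is a standard consequence of \cite{BCHM}; compare \cite[Proposition 2.4]{Ca}.

\begin{lem}\label{mmp}
There is a sequence of $K$-flips $X=X_0\dashrightarrow\cdots\dashrightarrow X_r$ such that the strict transform $D_r\subset X_r$ of $D$ satisfies one of the following.
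\begin{enumerate}
\item[(i)] $D_r$ is nef, and there is a klt pair $(X_r,G)$ with $-(K_{X_r}+G)$ ample.
\item[(ii)] $D_r$ is the exceptional divisor of a $K$-negative extremal divisorial contraction $\phi\colon X_r\rightarrow Y$.
\end{enumerate}
All the $X_i$, and $Y$ in case {\rm (ii)}, are $\bQ$-factorial and terminal.
\end{lem}

\begin{proof}
Take a general effective $B\sim_\bQ-K_X$ and a small rational $\epsilon>0$ such that $(X,\Delta)$ is klt for $\Delta:=B+\epsilon D$. Then $K_X+\Delta\sim_\bQ\epsilon D$. Run the $(K_X+\Delta)$-MMP with scaling of a general effective divisor $\bQ$-linearly equivalent to $-cK_X$, where $c\gg0$. It terminates since $\Delta$ is big (\cite[Corollary 1.4.2]{BCHM}).

Let $D_i$ be the strict transform of $D$ on $X_i$, and let $C$ span the ray contracted on $X_i$. Then $D_i\cdot C<0$, and
\[
(\epsilon D_i-\lambda_icK_{X_i})\cdot C=0
\]
for some rational $\lambda_i>0$. So $K_{X_i}\cdot C<0$, and every flip in the program is a $K$-flip. The contracted curves lie in $D_i$. Hence each contraction is birational, and a divisorial one contracts $D_i$. We stop before the first divisorial contraction if there is one, and we are then in case (ii).

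Otherwise the program ends with $D_r$ nef. The strict transform $B_r$ is big, $(X_r,B_r)$ is klt and $K_{X_r}+B_r\sim_\bQ0$. Write $B_r\sim_\bQ H+F$ with $H$ ample and $F$ effective. Then $G:=(1-\delta)B_r+\delta F$ has the property in (i) for small $\delta>0$.

The last assertion is \cite[Propositions 3.36, 3.37 and Corollaries 3.42, 3.43]{KM}.
\end{proof}

\begin{lem}\label{flipinj}
For $0\le i<r$, there is an injection
\[
H^1(X_i,\cO_{X_i}(D_i))\hookrightarrow H^1(X_{i+1},\cO_{X_{i+1}}(D_{i+1})).
\]
\end{lem}

\begin{proof}
Let $Z\subset X_i$ be the flipping locus and $Z^+\subset X_{i+1}$ the flipped locus, so that $X_i\setminus Z\simeq X_{i+1}\setminus Z^+$.

Suppose that $Z^+$ has a component of codimension $2$. Since $X_{i+1}$ is terminal, it is smooth at the generic point of this component. Blowing up the component gives a divisor $E$ with $a(E,X_{i+1})=1$. By \cite[Lemma 3.38]{KM},
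\[
a(E,X)\le a(E,X_i)<a(E,X_{i+1})=1.
\]
The divisor $E$ is exceptional over $X$, because $X\dashrightarrow X_{i+1}$ is an isomorphism in codimension $1$. This contradicts (\ref{disc}).

Therefore $\codim Z^+\ge3$, while $\codim Z\ge2$. The lemma follows by applying (\ref{depth}) on both sides of the flip.
\end{proof}

\subsection{Proof of Theorem \ref{vanintro}}

By Lemma \ref{flipinj}, it is enough to show that $H^1(X_r,\cO_{X_r}(D_r))=0$. In case (i) of Lemma \ref{mmp}, the divisor $D_r-K_{X_r}-G$ is ample, and we conclude by the Kawamata--Viehweg theorem.

Consider case (ii). We have $\phi_*\cO_{X_r}(D_r)=\cO_Y$. Moreover $H^1(Y,\cO_Y)=H^1(X,\cO_X)=0$, since $X$ and $Y$ are birational and have rational singularities. By the Leray spectral sequence, it remains to prove that $R^1\phi_*\cO_{X_r}(D_r)=0$.

As $-D_r$ is $\phi$-ample, the higher direct images of $\cO_{X_r}(K_{X_r}-D_r)$ vanish. Put
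\[
\cF:=\phi_*\cO_{X_r}(K_{X_r}-D_r)\subset\omega_Y.
\]
The sheaf $\cO_{X_r}(K_{X_r}-D_r)$ is Cohen--Macaulay, and its dual with respect to $\omega_{X_r}$ is $\cO_{X_r}(D_r)$. Hence Grothendieck duality gives
\[
R^1\phi_*\cO_{X_r}(D_r)\simeq\mathcal{E}xt^1(\cF,\omega_Y)\simeq\mathcal{E}xt^2(\omega_Y/\cF,\omega_Y).
\]
At a smooth point of $Y$, the pull-back of a local generator of $\omega_Y$ vanishes along the exceptional divisor $D_r$. So $\omega_Y/\cF$ is supported on $\Sing Y$, which has codimension at least $3$ because $Y$ is terminal. Since $Y$ is Cohen--Macaulay, the last sheaf is zero. \qed

\section{Deformations and Cox rings}

\subsection{Preliminaries on Cox rings}

Let $X$ be a $\bQ$-factorial terminal Gorenstein Fano variety and $U$ its smooth locus. The group $\Gamma:=\Cl X$ is finitely generated, possibly with torsion. Put $H:=\Spec\bC[\Gamma]$ and $R:=R(X)$. The ring $R$ is finitely generated by \cite[Corollary 1.3.2]{BCHM}. We recall the following facts from \cite[\S\S1.5, 1.6]{ADHL}.
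\begin{itemize}
\item $R$ is a normal domain of dimension $\dim X+\rho$.
\item There is an $H$-torsor $\widehat U=\Spec_U\bigoplus_{\chi\in\Gamma}\cL_\chi$, where $\cL_\chi$ is a line bundle of class $\chi$ on $U$. It is an open subset of $\Spec R$ whose complement has codimension at least $2$, and $R_\chi=H^0(U,\cL_\chi)$.
\item Every effective Weil divisor is the divisor of a homogeneous element of $R$, which is unique up to a scalar.
\end{itemize}
By the last fact, $R$ is generated by the homogeneous elements whose divisors are prime.

\begin{defn}
We let $\Def^{\rm gr}_R(A)$ be the set of isomorphism classes of flat $\Gamma$-graded $A$-algebras $R_A$ together with a graded isomorphism $R_A\otimes_A\bC\simeq R$.
\end{defn}

Given such an algebra, we restrict $\Spec R_A$ to the open subset $\widehat U$. The homogeneous parts of the resulting structure sheaf are flat deformations of the $\cL_\chi$. By Nakayama's lemma, we obtain an $H$-torsor over a deformation of $U$. By Lemma \ref{codim3}, this defines a morphism of functors
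\[
\Phi\colon\Def^{\rm gr}_R\rightarrow\Def_U\simeq\Def_X.
\]

\subsection{Proof of Theorem \ref{compintro}}

\begin{thm}\label{compthm}
The morphism $\Phi$ is an isomorphism.
\end{thm}

\begin{proof}
Let $X_A$ be a deformation of $X$ over $A$ and $U_A$ its restriction to $U$. We have $H^i(X,\cO_X)=0$ for $i>0$, and so $H^1(U,\cO_U)=0$ by (\ref{depth}).

\begin{claim}\label{torsor}
The torsor $\widehat U$ lifts to an $H$-torsor $\widehat U_A$ over $U_A$, uniquely up to isomorphism.
\end{claim}

\begin{proof}[Proof of Claim]
The group $H$ is the product of a torus and a finite group, and \'etale torsors lift uniquely. So it suffices to treat a line bundle $\cL$ on $U$. Its lifting is unique because $H^1(U,\cO_U)=0$.

For the existence, we use induction on the length of $A$. Let $A\rightarrow\bar A$ be a small extension with kernel of length one, and let $\cL_{\bar A}$ be a lifting over $\bar A$. Let $o\in H^2(U,\cO_U)$ be the obstruction to lifting it over $A$.

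Since $X$ is $\bQ$-factorial, some power $\cL^{\otimes e}$ with $e>0$ extends to a line bundle on $X$. This line bundle lifts to $X_A$ because $H^2(X,\cO_X)=0$. By the uniqueness, the restriction of this lifting to $U_{\bar A}$ is $\cL_{\bar A}^{\otimes e}$. Hence $e\cdot o=0$, and so $o=0$.
\end{proof}

Write $\widehat U_A=\Spec_{U_A}\bigoplus_\chi\cL_{\chi,A}$, and put
\[
R_A:=\bigoplus_{\chi\in\Gamma}H^0(U_A,\cL_{\chi,A}).
\]

\begin{claim}\label{flat}
$R_A$ is flat over $A$, and $R_A\otimes_A\bC\simeq R$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\chi$ be the class of a prime divisor $D$. By (\ref{depth}) and Theorem \ref{vanintro},
\[
H^1(U,\cL_\chi)\simeq H^1(X,\cO_X(D))=0.
\]
So every element of $R_\chi$ lifts to $R_A$. These elements generate $R$ as an algebra. Therefore the ring homomorphism $R_A\rightarrow R$ is surjective.

Now let $\chi\in\Gamma$ be arbitrary. Lift a basis of $R_\chi$ to sections $\sigma_1,\ldots,\sigma_d$ of $\cL_{\chi,A}$. For a finite $A$-module $M$, they define a map
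\[
M^{\oplus d}\rightarrow H^0(U_A,\cL_{\chi,A}\otimes_AM).
\]
It is bijective for $M=\bC$. The source is exact in $M$ and the target is left exact in $M$. So the map is bijective for all $M$, by induction on the length. Taking $M=A$, we see that the $\sigma_i$ form an $A$-basis of $(R_A)_\chi$.
\end{proof}

The natural map $\widehat U_A\rightarrow\Spec R_A$ is a morphism of flat $A$-schemes whose reduction is an open immersion. Hence it is an open immersion, and $\Phi(R_A)=X_A$. Thus $\Phi$ is surjective.

Let $R'_A$ be any graded deformation with $\Phi(R'_A)=X_A$. By Claim \ref{torsor}, the restriction of $\Spec R'_A$ to $\widehat U$ is isomorphic to $\widehat U_A$. This gives a graded homomorphism $R'_A\rightarrow R_A$ of flat $A$-algebras which induces the identity on $R$. Such a homomorphism is an isomorphism, so $\Phi$ is injective.
\end{proof}

\subsection{Applications to unobstructedness}

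\begin{proof}[Proof of Corollary \ref{unobsintro}]
By Theorem \ref{compthm}, it is enough to lift a graded deformation $R_A$ of $R$ along a small extension $A'\rightarrow A$. The effective cone of $X$ contains no line, so the $\Gamma$-grading of $R$ induces a positive $\bZ$-grading.

(i) Write $R=\bC[u_1,\ldots,u_l]/(f_1,\ldots,f_c)$, where the $u_i$ are homogeneous and the $f_j$ form a homogeneous regular sequence. By flatness,
\[
R_A=A[u_1,\ldots,u_l]/(F_1,\ldots,F_c)
\]
for homogeneous liftings $F_j$ of the $f_j$. Any homogeneous liftings of the $F_j$ to $A'$ define a flat $A'$-algebra, which is a graded lifting of $R_A$.

(ii) The ring $R$ is Gorenstein, since $X$ is of Fano type (\cite{Br}). By assumption, it is the quotient of a polynomial ring by an ideal of height at most $3$. Such a ring is unobstructed at the vertex, by the structure theorems of Serre and Buchsbaum--Eisenbud (\cite[\S9]{Ha}).

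The obstruction to lifting $R_A$ is an element of degree $0$ in the graded module $T^2(R)$. It vanishes after localizing at the vertex, so it is zero. Since $H$ is linearly reductive, $R_A$ then has a graded lifting.

(iii) In this case $R$ is a complete intersection defined by trinomials (\cite{HS}; see also \cite[\S\S3.4, 4.4]{ADHL}), so (i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extintro}]
Let $X$ be the variety $V$ of type (b) in Section \ref{scroll}. By Lemmas \ref{terminal} and \ref{coxV}, it is a locally factorial $6$-fold with terminal hypersurface singularities, and $R(X)=S/(f)$.

The line bundles $\cO_T(1,0)$ and $\cO_T(0,1)$ are globally generated, and together they embed $T$ in a product of projective spaces. So $\cO_X(-K_X)\simeq\cO_X(1,1)$ is ample.

The conormal sequence of $X\subset T$ gives an exact sequence
\[
\Ext^2(\Omega^1_X,\cO_X)\rightarrow H^2(X,\Theta_T|_X)\rightarrow H^2(X,\cN).
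\]
By Lemma \ref{cohom} (ii), the middle term is non-zero and the second map is zero. Hence $\Ext^2(\Omega^1_X,\cO_X)\ne0$.
\end{proof}

\begin{rem}
The $6$-fold above is unobstructed by Corollary \ref{unobsintro} (i), although $H^4(X,\Omega^1_X\otimes\omega_X)\neq0$ by Serre duality. Thus the Akizuki--Nakano type vanishing behind the earlier results fails for terminal l.c.i.\ Fano varieties with non-isolated singularities.
\end{rem}

\end{document}
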